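# Exact bounds for the step-edge hydrogen occupation of partially equilibrated vicinal Si(001) surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact bounds are derived for the hydrogen occupation of the rebonded D$_{\rm B}$ step edge on vicinal Si(001) surfaces. We use the lattice-gas model of Pehlke and Kratzer, including the finite pairing energy, but drop their assumption that the H atoms stay on one dimer string. Under explicit conditions, their single-string occupation is the maximum over all distributions of the atoms among the strings, even if the mono-hydride groups interact. Without this interaction, the grand canonical occupation is a lower bound for equilibrated domains of every size. For infinite or vanishing pairing energy the occupation decreases strictly with domain size. On very wide terraces the order of the two ensembles is reversed. A measured occupation thus confines the chemisorption energy difference between step and terrace to an optimal interval, without knowledge of the domain size. For a half-occupied step at 650 K and $2.45^\circ$ miscut the interval is 0.167–0.219 eV.

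## I. INTRODUCTION

Hydrogen on Si(001) is a prototype of chemisorption on a covalent surface, and its binding to steps matters for the growth of silicon from gaseous precursors. At high coverage hydrogen changes the step structure [1,2]. At low coverage it decorates the rebonded double-height D$_{\rm B}$ steps, where H$_2$ sticks up to six orders of magnitude more readily than on the terraces [3]. A surface with saturated steps and clean terraces can therefore be prepared.

Raschke and Höfer [4] annealed such surfaces at 618–680 K and measured how much hydrogen remains at the steps. They estimated that the step is favored by 0.15–0.3 eV. Pehlke and Kratzer [5] obtained a preference of at least 0.12 eV per H$_2$ from density-functional theory (DFT). They converted their energies into step occupations with a lattice gas that includes the pairing of H atoms on a dimer [6]. Full equilibrium left a discrepancy with experiment. Agreement was reached when every dimer string was assumed to keep its two atoms.

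This confirmation of the DFT energies rests on an assumption about kinetics. Later work has refined the interactions on the flat surface [7,8] and has shown that hydrogen leaves the step towards both adjacent terraces, although at very different rates [9]. Confinement to one string is therefore an idealization. To our knowledge, the error it causes has not been bounded.

Differences between ensembles have been studied extensively for ideal fermions [10], and related orderings of occupation probabilities are known in sampling theory [11]. The choice of ensemble has also been found to change the energies inferred for oxygen binding to hemoglobin [12]. These works give no bounds for the present model. Pairing makes even and odd particle numbers behave differently, and we shall see that it can reverse the sign of the ensemble difference.

The purpose of this work is to replace the confinement assumption by inequalities. Section II introduces the model. An upper bound for the step occupation is derived in Section III A and a lower bound in Section III B. The dependence on domain size and the limit of wide terraces follow in Sections III C and III D. In Section III E the bounds are converted into an interval for the chemisorption energy difference.

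## II. MODEL AND METHOD

A string consists of the step site $i=0$, formed by two rebonded Si atoms, and $N\ge4$ terrace dimers. Site $i$ carries $m_i=0,1$ or $2$ H atoms. We combine the two Hamiltonians of Ref. 5 into

$$H=\sum_{i=0}^{N}\Big[\tfrac12 m_i\epsilon_i+\tfrac12\epsilon_{\rm pair}\,\delta_{m_i,1}+w_i\,\delta_{m_i,2}\,\delta_{m_{i+1},2}\Big].\tag{1}$$

As in that work, site $N+1$ is identified with site 0, and different strings do not interact. We define

$$\Delta_j=\epsilon_j-\epsilon_0>0,\qquad x_j=e^{-\Delta_j/2k_BT},\qquad x_0=1,\qquad s=e^{-\epsilon_{\rm pair}/2k_BT}.$$

Except in Section III C we assume $0<s\le1/4$. For $\epsilon_{\rm pair}=0.25$ eV this holds up to 1000 K.

Apart from the interactions, the three occupations of site $i$ have the weights $1,\ 2sb,\ b^2$ with the activity $b=ax_i$. The factor $a$ cancels whenever the particle number is fixed. An independent site has the occupation per Si atom

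$$\theta(b)=\frac{sb+b^2}{1+2sb+b^2},\tag{2}$$

which increases with $b$ and obeys $\theta(1/b)=1-\theta(b)$. We are interested in $p=\langle m_0\rangle/2$ at a mean coverage of two atoms per string. For $w_i=0$ the grand canonical value is

$$p_{\rm gc}=\theta(a),\qquad\text{where}\quad\theta(a)+\sum_{j=1}^N\theta(ax_j)=1.\tag{3}$$

Two kinds of partial equilibrium will be considered.

(*i*) In *string equilibrium* each string is canonically distributed at its own number $n$ of atoms, and the distribution of $n$ is arbitrary. This covers every stage of every exchange process that is slow compared with the diffusion within a string.

(*ii*) In *domain equilibrium* the surface is divided into domains. A domain of $L$ strings shares its initial $2L$ atoms canonically and has the step occupation $p_L$. The sizes may differ from domain to domain. This is a special case of (*i*). The two calculations of Ref. 5 correspond to $p_1$ and $p_\infty=p_{\rm gc}$.

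In both cases $p$ increases when $\epsilon_0$ is lowered at fixed particle numbers, because the derivative is proportional to the variance of the number of atoms on the step sites.

Our main tool concerns the coefficients $C_m$ of $y^m$ in an arbitrary finite product $\prod_i(1+2sb_iy+b_i^2y^2)$ with $b_i>0$. They obey

$$C_{m-1}C_{m+2}\le C_mC_{m+1}\quad\text{for all }m,\tag{4a}$$

$$C_{m-1}C_{m+1}\le C_m^2\quad\text{for even }m,\tag{4b}$$

$$C_m^2\le2C_{m-1}C_{m+1}\quad\text{for odd }m.\tag{4c}$$

Inequality (4a) is known from the theory of stable polynomials [13]. We obtain all three by duplicating the system, a standard device for correlation inequalities [14].

Write $C_mC_{m'}$ as a sum over two configurations, and group the terms by $e_i=m_i+m_i'$. Mark the difference $m_i-m_i'$ with a phase $e^{i(m_i-m_i')\varphi}$, and put $\xi=2\cos2\varphi$ and $\sigma=4s^2$. Up to positive factors, a site contributes 1 for $e_i=0,4$, it contributes $2\cos\varphi$ for $e_i=1,3$, and $\xi+\sigma$ for $e_i=2$. Thus $C_mC_{m'}$ is a sum of the averages over $\varphi$

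$$\big\langle(2\cos\varphi)^k(\xi+\sigma)^l\cos[(m-m')\varphi]\big\rangle ,\tag{5}$$

with positive coefficients that depend on $m,m'$ only through $m+m'$. Here $k$ has the parity of $m+m'$. If $k=0$, then $l$ has the parity of $(m+m')/2$.

We note that $(2\cos\varphi)^2=2+\xi$, that the odd moments of $\xi$ vanish, and that $\langle\xi^{2j}\rangle=\binom{2j}{j}$. Consequently, for any polynomial $\Pi$ with nonnegative coefficients,

$$\langle\Pi(\xi)(4-\xi^2)\rangle\ge0,\qquad\langle\Pi(\xi)(2+\xi)(\xi-1)\rangle\ge0 .$$

The second inequality uses $\langle\xi^{2j+2}\rangle\ge2\langle\xi^{2j}\rangle$.

For (4a), $k$ is odd and $2\cos\varphi\,(\cos\varphi-\cos3\varphi)=(4-\xi^2)/2$, so the first inequality applies. For (4b) and (4c) the differences of the two sides produce the factors $1-\xi/2$ and $\xi-1$, respectively. Terms with $k\ge2$ are again covered by the two inequalities. For $k=0$ in (4b), $l$ is even and the integrand is nonnegative.

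For $k=0$ in (4c), $l$ is odd. The integrand $(\xi+\sigma)^l(\xi-1)$ is positive for $\xi<-\sigma$, and $(\xi+\sigma)^{l-1}$ is nondecreasing for $\xi>-\sigma$. With $u_+=\max(u,0)$, the average is therefore at least $(1+\sigma)^{l-1}$ times

$$\langle(\xi+\sigma)_+(\xi-1)\rangle\ge\langle(\xi_++\sigma)(\xi-1)\rangle=1-\frac2\pi-\sigma>0 .$$

This establishes Eq. (4).

For numerical examples we take the 30 Ry parameters of Ref. 5. These are $\Delta_1=0.29$ eV, $\Delta_2=\dots=\Delta_{N-2}=0.16$ eV, $\Delta_{N-1}=0.11$ eV and $\Delta_N=0.10$ eV. The interactions are $w_0=-0.14$ eV, $w_N=-0.009$ eV, and $-0.04$ eV on the terrace. At 650 K one has $s=0.107$. All numbers below follow from inserting parameters into the stated formulas.

## III. RESULTS AND DISCUSSION

We first bound the step occupation from above and from below for given energies. We then examine how it varies between the bounds and where they cease to hold. Finally the relation is inverted to obtain energies from occupations.

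### A. Strings with arbitrary numbers of hydrogen atoms

Put $a=1$, and let $X=\sum_{j\ge1}x_j$ and $Y=\sum_{j\ge1}x_j^2$. Let $Y_m$ denote $Y$ without its $m$ largest terms. We write $c_k$ for the partition function of $k$ atoms on the terrace, and $\tilde c_k$ for the same quantity including the interaction with a saturated step. Then $c_1=\tilde c_1=2sX$ and

$$c_2=Y+2s^2(X^2-Y),\qquad\tilde c_2=c_2+x_1^2(e^{-w_0/k_BT}-1)+x_N^2(e^{-w_N/k_BT}-1).$$

Two atoms cannot form two mono-hydride groups, so the single-string occupation is independent of the $w_i$:

$$p_1=\frac1{1+\rho},\qquad\rho=\frac{c_2+2s^2X}{1+2s^2X}.\tag{6}$$

*Let all $w_i\le0$, and suppose that*

$$\rho\le\tfrac32,\qquad2\rho<1+3Y_1,\qquad(\rho-1)\,\tilde c_2<Y_2\,c_2 .\tag{7}$$

*Then, in every state of string equilibrium and at any coverage, the fraction of the H atoms bound to the steps is at most $p_1$. Equality holds only if every occupied string carries exactly two atoms. For $\rho\le1$ the interactions between the groups may have any sign and strength.*

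To see this, consider the number of terrace atoms minus $\rho m_0$. For a string with $n$ atoms its mean has the sign of

$$Q_n=nc_n+2s(n-1-\rho)c_{n-1}+(n-2-2\rho)\tilde c_{n-2}.\tag{8}$$

It suffices to show that $Q_n>0$ for all $n\ne0,2$, since $Q_0=Q_2=0$.

For one atom,

$$Q_1=2s(X-\rho)=\frac{2s(1-2s^2)(X-Y)}{1+2s^2X}>0 .$$

For $n\ge5$ the terms in Eq. (8) are nonnegative and do not all vanish. The same is true for $n=4$ if $\rho\le1$.

For the remaining cases we insert a mono-hydride group into a terrace configuration of $k-2$ atoms. At most $k-2$ dimers are blocked, and insertion at dimer $j$ multiplies the weight by at least $x_j^2$. Each final configuration arises in at most $\lfloor k/2\rfloor$ ways. Hence $c_3\ge Y_1c_1$ and $2c_4\ge Y_2c_2$, so that

$$Q_3\ge(3Y_1+1-2\rho)c_1>0,\qquad Q_4\ge2Y_2c_2-2(\rho-1)\tilde c_2>0 .$$

The interactions do not enter $Q_1$, $Q_2$ or $Q_3$, which proves the last part of the statement.

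Table I shows that Eq. (7) is satisfied for both miscut angles treated in Ref. 5. Any slow exchange between the strings can therefore only lower the step occupation, whatever its path and its rate.

### B. Domains of arbitrary size

In this Section $w_i=0$. For activities $a>b>0$ we put $D=(s+a)(s+b)$ and

$$g_2=s(1-s^2-D),\qquad g_3=(a+b)D+2sab(1-s^2),\qquad g_4=ab(s+a+b+sab).\tag{9}$$

A terrace dimer with $b_j=ax_j$ is assigned $\eta_j=1$ if

$$4g_2\le2g_3+g_4\tag{10}$$

holds at $b=b_j$, and $\eta_j=2$ otherwise.

*If $a$ is chosen such that all $b_j\le1/2$ and*

$$\theta(a)+\sum_{j=1}^N\eta_j\,\theta(b_j)\le1,\tag{11}$$

*then $p_L\ge\theta(a)$ for every $L$. In particular, $p_L\ge p_{\rm gc}$ if the solution of Eq. (3) satisfies $b_j\le1/2$ and Eq. (10) on every terrace dimer.*

Let $t_j=\langle m_j\rangle/2$ in the domain. We shall show that $p_L<\theta(a)$ implies $t_j\le\eta_j\theta(b_j)$ for every $j$. Together with Eq. (11) this contradicts $p_L+\sum_jt_j=1$.

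We single out one step site and one terrace dimer with activity $b=b_j$. Equations (2) and (11) imply $ab\le1$. If these two sites hold $n$ atoms, the rest of the domain has the weight $R_n=C_{2L-n}$. Here $R_0,R_1,R_2>0$, and Eq. (4) gives

$$R_0R_3\le R_1R_2,\qquad R_1R_4\le R_2R_3,\qquad R_1R_3\le R_2^2,\qquad R_1^2\le2R_0R_2 .\tag{12}$$

The domain size enters the argument in no other way.

Let $A=a(1+sa)/(s+a)$, and let $B$ be the same function of $b$. One checks the identity

$$\Big[y\frac{d}{dy}-2\theta(a)\Big](1+2say+a^2y^2)=2\theta(a)(y-1)(1+Ay).$$

With $d_n=R_n-R_{n-1}$ and the domain partition function $Z\ge R_0$, it yields

$$S\equiv Z\Big[\frac{p_L}{\theta(a)}-1\Big]=\sum_{n=1}^4\alpha_nd_n,\qquad S'\equiv Z\Big[\frac{t_j}{\theta(b)}-1\Big]=\sum_{n=1}^4\gamma_nd_n,\tag{13}$$

where

$$(\alpha_n)=(1,\ A+2sb,\ b^2+2sbA,\ Ab^2),\qquad(\gamma_n)=(1,\ B+2sa,\ a^2+2saB,\ Ba^2).$$

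Subtraction gives $(\gamma_n-\alpha_n)=K(0,-g_2,g_3,g_4)$ with $K=(a-b)/D>0$. We introduce $U=R_2-R_0$, $W=R_3-R_1$, $V=R_4-R_2$ and $g=g_2+g_3-g_4$. Then

$$\frac{S'-S}{K}=-g_2d_2+(g_3-g_4)d_3+g_4V=-gd_2+(g_3-g_4)W+g_4V.\tag{14}$$

Because $ab\le1$, both

$$g_3-g_4=s\big[(a+b)(s+a+b)+ab(1-2s^2-ab)\big]$$

and

$$g=s\big[1-2s^2+(a+b)^2-2s^2ab-a^2b^2\big]$$

are positive. We assume $S<0$ and distinguish three cases.

(*i*) *$d_2\le0$.* Put $\lambda=R_2/R_1\le1$. By Eq. (12), $R_3\le\lambda R_2$, $R_4\le\lambda R_3$ and $R_1\le2\lambda R_0$. Thus $d_3,d_4\le0$ and $S'\le d_1\le R_0\le Z$. This already gives $t_j\le2\theta(b)$.

If $\lambda\le1/2$, then $d_1\le0$ and $S'\le0$. If $\lambda>1/2$, then

$$-d_3\ge\lambda|d_2|\ge\tfrac12|d_2|,\qquad-V\ge\lambda(1+\lambda)|d_2|\ge\tfrac34|d_2| .$$

Equation (14) gives $S'-S\le K|d_2|(g_2-g_3/2-g_4/4)$. Hence $S'<0$ if Eq. (10) holds. This is the only place where that condition is used.

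(*ii*) *$d_2>0$ and $W\le0$.* Equation (12) implies $V\le0$, and the second form of Eq. (14) gives $S'<S<0$.

(*iii*) *$d_2>0$ and $W>0$.* With $\Lambda=R_3/R_1>1$, Eq. (12) implies

$$U\ge(1-1/\Lambda)R_2>0,\qquad V,\ W\le(\Lambda-1)R_2\le\Lambda U .$$

We rewrite Eq. (13) as

$$S=U+(\alpha_3-\alpha_4)W+\alpha_4V-\delta\,d_2,\qquad\delta=(1-A)(1-2sb+b^2).\tag{15}$$

The same form holds for $S'$, with $\gamma_n$ and $\delta'=(1-B)(1-2sa+a^2)>0$. Let $\kappa=\gamma_4/\alpha_4>1$. We have $\kappa\alpha_3>\gamma_3$, because

$$\frac{\alpha_3}{\alpha_4}-\frac{\gamma_3}{\gamma_4}=\frac{s(a-b)}{ab}\Big[2-\frac{1+s(a+b)+ab}{(1+sa)(1+sb)}\Big]>0 .$$

For $a\ge1$ one has $A\ge1$ and $\delta\le0$, and therefore

$$S'-\kappa S=-(\kappa-1)U-(\kappa\alpha_3-\gamma_3)W-(\delta'-\kappa\delta)d_2<0 .$$

For $a<1$ the bounds $b\le1/2$ and $s\le1/4$ give $g_2>0$, i.e., $\alpha_2>\gamma_2$. If $d_3\ge0$, then $d_1\ge0$ by Eq. (12), and

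$$S'-\kappa S=\sum_{n=1}^3(\gamma_n-\kappa\alpha_n)d_n<0 .$$

If $d_3<0$ and $V\le0$, the first form of Eq. (14) gives $S'<S$.

There remains $a<1$ with $V>0$. Since $A<1$ we have $\alpha_3>\alpha_4$, and Eq. (15) gives $U<\delta d_2<\delta R_2$. Furthermore

$$\delta\le\frac{s(1-a^2)(1+b^2)}{s+a}<\frac{s}{s+a}.$$

It follows that $\Lambda<1/(1-\delta)$ and $\Lambda U<(s/a)d_2$. By Eq. (14), $S'-S<K(sg_3/a-g)d_2$. As $g_3/a\le2D+2sb$, the bracket is negative provided that

$$4s^2+2sa+4sb+2s^2ab+a^2b^2<1+a^2+b^2 .$$

We use $s\le1/4$ together with $a/2\le(1+a^2)/4$, $b\le b^2+1/4$ and $b\le\min(a,1/2)$. The left side is then at most $3/4+5a^2/8+b^2$. Thus $S'<0$ in this case, too, and the derivation is complete.

**TABLE I.** Bounds on the step-edge occupation at 650 K for the energies listed in Section II. The upper bound $p_1$ includes the interactions. The lower bound $\theta(a)$ and $p_{\rm gc}$ refer to $w_i=0$.

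| miscut | $N$ | $\rho$ | $Y_1$ | $Y_2$ | $c_2$ | $\tilde c_2$ | $p_1$ | $a$ | $\theta(a)$ | $p_{\rm gc}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $5.4^\circ$ | 6 | 0.549 | 0.318 | 0.178 | 0.532 | 0.625 | 0.646 | 0.957 | 0.480 | 0.480 |
| $2.45^\circ$ | 15 | 1.278 | 0.836 | 0.695 | 1.302 | 1.394 | 0.439 | 0.668 | 0.326 | 0.328 |

For $N=6$, Eq. (10) holds on all dimers, so both ends of the range in Table I are optimal. For $N=15$ it fails only on the weakly binding dimer $j=1$. This dimer carries so little hydrogen that the bound lies within 0.003 of $p_{\rm gc}$.

Even very little exchange matters. For two strings with $N=15$, the partition functions of one to four terrace atoms are 1.604, 3.247, 3.712 and 4.446. Combining them with the step weights $(1+2sy+y^2)^2$ gives $p_2=0.364$. Sharing the atoms between just two strings thus removes about two thirds of the difference between $p_1$ and $p_{\rm gc}$.

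### C. Dependence on domain size for strong and weak pairing

For $w_i=0$ and $s=0$ or $s=1$, a string consists of $M$ independent levels that are empty or singly occupied. Their weights $\zeta_i$ are not all equal, the step weight $\zeta_0$ is the largest, and there are $k$ particles per string. For $s=0$ the particles are mono-hydride groups, with $M=N+1$ and $k=1$. For $s=1$ they are atoms, with $M=2N+2$ and $k=2$.

*In both limits $p_L$ decreases strictly with $L$ towards $p_{\rm gc}$, for all site energies, temperatures and terrace widths.*

We start from the Darwin–Fowler integral [15] for $\Omega(z)=z^{-k}\prod_i(1+\zeta_iz)$ and choose a contour on which $\Omega$ is positive. Similar trigonometric parametrizations are used in free probability [16].

For $z=re^{i\varphi}$ with $0<\varphi<\pi$, each angle $\varphi_i=\arg(1+\zeta_iz)$ increases from 0 to $\varphi$ as $r$ grows. The condition $\sum_i\varphi_i=k\varphi$ therefore defines a smooth curve $r(\varphi)$, on which $\Omega>0$. With $q_i=\varphi_i/\varphi$, the law of sines gives

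$$\ln(\zeta_ir)=h(q_i,\varphi)\equiv\ln\frac{\sin q_i\varphi}{\sin(1-q_i)\varphi},\qquad\sum_iq_i=k .\tag{16}$$

At $\varphi=0$ these are the grand canonical equations, so $q_0(0)=p_{\rm gc}$.

The function $q_0(\varphi)$ is strictly increasing. Indeed, $\partial_qh>0$. Moreover $\varphi\,\partial_\varphi h=G(q\varphi)-G((1-q)\varphi)$ with $G(u)=u\cot u$, which decreases strictly with $q$. Differentiation of Eq. (16) gives

$$q_i'\,\partial_qh(q_i,\varphi)=r'/r-\partial_\varphi h(q_i,\varphi).$$

Because $\sum_iq_i'=0$, the ratio $r'/r$ is a weighted mean of the values $\partial_\varphi h(q_i,\varphi)$. The smallest of them belongs to $q_0$, and hence $q_0'>0$.

On the other hand, $\Omega$ decreases along the curve. Write $\sum_i\zeta_iz/(1+\zeta_iz)-k=u+iv$, where $v>0$. The derivative $d\ln\Omega/d\varphi=(u+iv)(r'/r+i)$ is real, so it equals $-v[1+(r'/r)^2]<0$.

As $\varphi\to\pi$, the radius stays away from 0 and $\infty$, since $\sum_i\varphi_i$ would otherwise approach 0 or $M\pi$. We may thus close the curve and its mirror image by a vanishing arc. Cauchy's formula for the Laurent polynomials $\Omega^L$ and $\Omega^L\zeta_0z/(1+\zeta_0z)$ gives

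$$Z=\frac1\pi\int_0^\pi\Omega^L\,d\varphi,\qquad Zp_L=\frac1\pi\int_0^\pi\Omega^L\,\frac{d\varphi_0}{d\varphi}\,d\varphi .$$

Let $\Omega_0$ be the value at $\varphi=0$, and put $\Phi(\omega)=\sup\{\varphi:\Omega>\omega\}$. Inserting $\Omega^L=\int_0^\Omega L\omega^{L-1}d\omega$, we arrive at

$$p_L=\frac{\int_0^{\Omega_0}\omega^{L-1}\,\Phi(\omega)\,q_0(\Phi(\omega))\,d\omega}{\int_0^{\Omega_0}\omega^{L-1}\,\Phi(\omega)\,d\omega}.\tag{17}$$

This is an average with a positive weight. Its derivative with respect to $L$ is the covariance of the increasing function $\ln\omega$ with the nonincreasing, nonconstant function $q_0(\Phi(\omega))$, and is therefore negative. For $L\to\infty$ the weight concentrates at $\Omega_0$, so $p_L\to q_0(0)=p_{\rm gc}$.

### D. Very wide terraces

One might expect from Section III C that confinement always favors the step. This is false at finite pairing energy.

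Take $w_i=0$ and uniform terraces with $x_j=1/\nu<1$, and put $\Gamma=(1-2s^2)/2s^2$. For $N\to\infty$ at fixed temperature, Eq. (6) gives

$$p_1=\frac{\nu}{N+\nu}\Big[1+\frac{\Gamma(\nu-1)}{N}+O(N^{-2})\Big].$$

In Eq. (3) we use $\theta(b)=sb+2\Gamma(sb)^2+O(b^3)$, with $sb=1/N+O(N^{-2})$ on the terrace. This gives the same expression with $2\Gamma$ in place of $\Gamma$. Hence

$$p_{\rm gc}-p_1=\frac{\Gamma\,\nu(\nu-1)}{N^2}+O(N^{-3})>0 .\tag{18}$$

On such terraces most atoms are unpaired. Fluctuations of the particle number then help to form pairs, and pairs prefer the step more strongly than single atoms do. Restrictions such as Eqs. (7) and (10) therefore cannot be omitted.

### E. Chemisorption energy difference from a measured occupation

We first consider uniform terraces with $\Delta_j=\Delta$. For a measured occupation $p$, let $\Delta_{\rm c}$ be the solution of $p_1=p$, obtained from the quadratic equation (6) with $X=Nx$ and $Y=Nx^2$. Let $\Delta_{\rm gc}$ be the solution of $p_{\rm gc}=p$.

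*If $p\ge1/2$ and $k_BT\le\epsilon_{\rm pair}/\ln(4N)$, then*

$$\Delta_{\rm c}\ \le\ \Delta\ \le\ \Delta_{\rm gc}=2k_BT\,\ln\frac{\theta^{-1}(p)}{\theta^{-1}\big((1-p)/N\big)} .\tag{19}$$

*The left inequality holds in every string equilibrium, with arbitrary interactions between the groups. The right one holds in every domain equilibrium with $w_i=0$. The ends are reached for $L=1$ and $L\to\infty$, so neither can be improved.*

The temperature condition means $Ns^2\le1/4$. For $N=15$ it holds up to 700 K, which includes the annealing temperatures of Ref. 4. Since the occupation increases with $\Delta$, we only need to verify the hypotheses of Section III A at $\Delta_{\rm c}$ and those of Section III B at $\Delta_{\rm gc}$.

At $\Delta_{\rm c}$ we have $\rho\le1$, and Eq. (6) reads

$$Nx^2\,[1+2s^2(N-1)]=\rho-2s^2Nx(1-\rho)\ge(3\rho-1)/2 .$$

The square bracket is below $3/2$, and $N\ge4$. Thus $3Y_1=3(N-1)x^2\ge\tfrac34(3\rho-1)$, and Eq. (7) follows.

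At $\Delta_{\rm gc}$ we have $a\ge1$ and $\theta(b)\le1/8$, so $b<1/2$. Since $g_2<s$, $g_3\ge a^2(s+b)$ and $g_4\ge a^2b$, Eq. (10) holds if $a^2(2s+3b)\ge4s$. This is clear for $a^2\ge2$. Otherwise $p\le2/3$, so that $sb+b^2\ge\theta(b)\ge1/(3N)\ge4s^2/3$. Then $b\ge2s/3$, which suffices.

**TABLE II.** Optimal intervals for the chemisorption energy difference on uniform terraces, for $N=15$, $T=650$ K and $\epsilon_{\rm pair}=0.25$ eV. The occupations are illustrative. For $p=0.4$ and $w_i=0$, Eq. (7) is checked directly at $x=0.279$, and Eq. (10) at $(a,b)=(0.799,0.159)$.

| $p$ | $\Delta_{\rm c}$ [eV] | $\Delta_{\rm gc}$ [eV] |
|---|---|---|
| 0.4 | 0.143 | 0.181 |
| 0.5 | 0.167 | 0.219 |
| 0.6 | 0.192 | 0.261 |

The same argument applies to the site-resolved model if the terrace energies are kept at their DFT values and $\epsilon_0$ is treated as unknown. Pehlke and Kratzer report that the measurements follow their single-string curve. Suppose accordingly that $p=0.439$ for $N=15$ at 650 K.

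By Section III A, the energy difference between the step and the middle of the terrace is then at least 0.16 eV. For a difference of 0.205 eV, Eq. (11) holds with $a=0.875$ and $\eta_1=2$, the left side being 0.991. This gives $p_L\ge0.440$ for every $L$. Within domain equilibrium and for $w_i=0$, the difference therefore lies between 0.16 and 0.205 eV, compared with the experimental estimate of 0.15–0.3 eV. We have not refitted the measured points, and their uncertainty must be added to this interval.

## IV. SUMMARY AND CONCLUSIONS

The step-edge hydrogen occupation of vicinal Si(001) has been analyzed without assuming either full equilibrium or confinement to one dimer string. Our conclusions are:

(*i*) Under the conditions (7), the single-string occupation of Pehlke and Kratzer is the maximum over all distributions of hydrogen among the strings. This holds with pairing and mono-hydride interactions included together.

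(*ii*) At finite pairing energy and without these interactions, Eq. (11) gives a lower bound for domains of every size. For the DFT energies at 650 K it equals the grand canonical value at $5.4^\circ$ miscut and lies within 0.003 of it at $2.45^\circ$.

(*iii*) For infinite or vanishing pairing energy, the exact formula (17) shows that the occupation decreases strictly with domain size.

(*iv*) At finite pairing energy the order of the ensembles is reversed on sufficiently wide terraces.

(*v*) A measured occupation determines the optimal interval (19) for the chemisorption energy difference. Agreement with the single-string curve shows that the step binds hydrogen at least as strongly as calculated, whether or not the atoms are confined.

These results are exact within the model (1), and no new DFT energies have been calculated. The lower bound has not been extended to $w_i\ne0$, and monotonicity in $L$ remains unproved for intermediate pairing energies. A measurement of the number of H atoms on individual strings would locate the energy difference within the interval.

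## References

1. S. Jeong and A. Oshiyama, Phys. Rev. Lett. **81**, 5366 (1998).
2. A. R. Laracuente and L. J. Whitman, Surf. Sci. **545**, 70 (2003).
3. P. Kratzer, E. Pehlke, M. Scheffler, M. B. Raschke, and U. Höfer, Phys. Rev. Lett. **81**, 5596 (1998).
4. M. B. Raschke and U. Höfer, Phys. Rev. B **59**, 2783 (1999). Temperatures and the energy range are quoted as summarized in Ref. 5.
5. E. Pehlke and P. Kratzer, Phys. Rev. B **59**, 2790 (1999); arXiv:cond-mat/9807329.
6. U. Höfer, L. Li, and T. F. Heinz, Phys. Rev. B **45**, 9485 (1992).
7. F. M. Zimmermann and X. Pan, Phys. Rev. Lett. **85**, 618 (2000).
8. Z. Hu, A. Biedermann, E. Knoesel, and T. F. Heinz, Phys. Rev. B **68**, 155418 (2003).
9. M. Lawrenz, P. Kratzer, C. H. Schwalb, M. Dürr, and U. Höfer, Phys. Rev. B **75**, 125424 (2007).
10. A. Grabsch, S. N. Majumdar, G. Schehr, and C. Texier, arXiv:1711.07770; H. Barghathi, J. Yu, and A. Del Maestro, arXiv:2007.15661.
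11. J. Hájek, Ann. Math. Statist. **35**, 1491 (1964); Y. Yu, Bernoulli **18**, 279 (2012).
12. A. E. Allahverdyan, S. G. Gevorkian, A. Harutyunyan, Y. Sh. Mamasakhlisov, and V. Stepanyan, arXiv:2611.00824.
13. B. A. Asner, SIAM J. Appl. Math. **18**, 407 (1970).
14. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
15. C. G. Darwin and R. H. Fowler, Philos. Mag. **44**, 450 (1922).
16. U. Haagerup and S. Möller, arXiv:1211.4457.
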